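\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
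\newcommand{\CB}{\mathscr{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1. #2}}

\title[A short proof of the trace-frame theorem]
{A short proof of the trace-frame theorem for genus-one conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simple, rational, $C_2$-cofinite vertex operator algebra of CFT type, Gao and Liu showed that traces of intertwining operators trivialize the bundle of one-point conformal blocks over the upper half-plane. They deduced the modular invariance of these traces and interpreted it as monodromy. We give a short proof of the whole theorem. One computation on the nodal cubic, made with rational functions of two variables, yields both the rank of the bundle and the independence of the traces. We use no factorization, sewing or local-freeness theorem, no Zhu algebra or fusion rules theorem, and no logarithmic expansions.
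\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graded trace over a module of a vertex operator algebra (VOA) is defined algebraically, yet it transforms under $\SL(2,\Z)$. The explanation, which goes back to Zhu \cite{Zhu96}, is that traces exhaust a space attached to an elliptic curve. Gao and Liu \cite{GL25} gave this a precise geometric form for an arbitrary inserted module: traces of intertwining operators form a horizontal frame of the bundle of conformal blocks. Their proof draws on the theory of conformal blocks on stable curves of every genus. In this paper we prove their theorem directly, from the module axioms and a few standard facts.

\subsection{The main theorem}

Let $V$ be a simple, rational, $C_2$-cofinite VOA of CFT type and central charge $\cc$. Let $M^0,\dots,M^N$ be its irreducible modules and $h_0,\dots,h_N$ their conformal weights. Fix a finitely generated admissible module $W$ of conformal weight $h_W$. The sheaf of conformal blocks of $W$ on $\mathcal{M}_{1,1}^{\mathrm{an}}=[\SL(2,\Z)\backslash\HH]$ pulls back to a sheaf $\CB_\HH(W)$ on the upper half-plane, written out in \S\ref{ss:blocks}.

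Let $\bI_k$ be the space of intertwining operators of type $\binom{M^k}{W\;M^k}$. For $I\in\bI_k$ and $u\in W$, set
\[
o_I(u)=\Res_w w^{-1}I(w^{L(0)}u,w),\qquad
Z_I(u,\tau)=\tr_{M^k}\bigl(o_I(u)\,q^{L(0)-\cc/24}\bigr),
\]
where $q^\beta=e^{2\pi i\tau\beta}$. Choose a basis of each $\bI_k$ and list all their members as $I_1,\dots,I_K$.

\begin{mainthm}[Gao--Liu {\cite[Theorem A]{GL25}}]\label{main}
The sheaf $\CB_\HH(W)$ is a vector bundle with a natural flat connection $\nabla$, which has the following properties.
\begin{enumerate}[\upshape(a)]
\item \textup{\textbf{Trace frame.}} The series $Z_I(u,\tau)$ converge on $\HH$, and $\varphi_I(\tau)=Z_I(\,\cdot\,,\tau)$ is a holomorphic section of $\CB_\HH(W)$. The map
\[
\Bigl(\bigoplus_{k=0}^N\bI_k\Bigr)\otimes\OO_\HH\longrightarrow\CB_\HH(W),\qquad I\otimes f\longmapsto f\varphi_I,
\]
is an isomorphism taking the trivial connection to $\nabla$. For every $\tau$, the $\varphi_{I_i}(\tau)$ are a basis of the conformal blocks on $E_\tau=\C/(\Z+\Z\tau)$.
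\item \textup{\textbf{Modular invariance.}} Each $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$ determines a unique constant matrix $(\gamma_{ij})$ with
\[
Z_{I_i}\bigl((c\tau+d)^{-L[0]}u,\gamma\tau\bigr)=\sum_{j=1}^K\gamma_{ij}Z_{I_j}(u,\tau)\qquad(u\in W,\ \tau\in\HH).
\]
Through these matrices $\SL(2,\Z)$ acts projectively, on the right, on the horizontal sections.
\item \textup{\textbf{Geometric monodromy.}} The projective connection defined by $\nabla$ descends to $\mathcal{M}_{1,1}^{\mathrm{an}}$. There it is the Damiolini--Gibney--Tarasca connection, and its projective monodromy is the action in \textup{(b)}.
\end{enumerate}
\end{mainthm}

We define $\nabla$ in \S\ref{ss:connection}. Parts (a), (b) and (c) are Theorems \ref{thm:frame}, \ref{thm:modular} and \ref{thm:monodromy}. Remark \ref{rmk:weak} covers the weaker cofiniteness hypothesis that is also treated in \cite{GL25}.

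\subsection{Comparison with the literature}

The main difficulty is to show that the traces span. Three methods are available.

The first is Zhu's \cite{Zhu96}. One expands a horizontal section at the cusp, allowing logarithms, recognizes the leading coefficient by means of Zhu's algebra, subtracts a trace, and repeats. It was extended to intertwining operators by Miyamoto \cite{Mi00}, Yamauchi \cite{Ya02} and Huang \cite{H05}, and recently to a class of quasi-lisse vertex algebras in \cite{AEL26}. To produce intertwining operators it needs the Frenkel--Zhu--Li fusion rules theorem \cite{FZ92,Li01}.

The second is that of \cite{GL25}. The rank comes from factorization and from local freeness on the moduli of stable curves \cite{DGT24,DGK25}. Independence of the traces is a separate argument, based on the fusion rules theorem. That traces are conformal blocks follows from recursions for two-point functions.

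The third is to specialize the sewing-factorization theorem in arbitrary genus \cite[Theorem 12.1]{Gui24}; see \cite{GZ25} for the non-rational case. The proof in Gui's monograph \cite{Gui20} is the work closest to ours. It bounds the rank from above by Nakayama's lemma at a nodal curve, where it decomposes a module of linear functionals and avoids Zhu's algebra. \emph{That strategy is Gui's, and we follow it.} In its general form it requires single and double propagation of blocks, a residue theorem for families of curves, and theorems on local freeness and on the convergence and injectivity of sewing.

In genus one, we prove everything that the strategy needs in a few pages. The module of functionals is constructed from one rational function of two variables, with no propagation. The computation at the node gives a bijection whose inverse is the constant term of the trace, so injectivity needs no argument of its own. All the trace identities come from one relation between Fourier coefficients.

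Several other ingredients are also due to earlier authors, although we prove them here. The module in Lemma \ref{lem:two} is, up to a change of coordinate, Li's regular representation \cite{Li02}, which builds on work of Huang and Lepowsky \cite{HL95}. Li applied it to fusion rules in \cite{Li01}. Lemma \ref{lem:top} is a form of Zhu's correspondence between modules and top levels. The finite generation argument, the trace identities and the use of a differential equation for convergence originate in \cite{Zhu96,Mi00}. The connection and its comparison with \cite{DGT21} are those of \cite{GL25}. We use no result of \cite{GL25} or \cite{Gui20}.

\subsection{Main ideas of the proof}

The coinvariants form a finitely generated module over the holomorphic functions on the disc $|q|<1$. A block at $q=0$ is a functional $\psi$ on $W$ for which the series $\psi(Y_W(a,x-1)u)$ are rational in $x$, with matching behaviour at $0$ and $\infty$. Expanding at these two points gives commuting left and right actions of $V$. Complete reducibility then writes $\psi$ uniquely as a sum of top-level traces of intertwining operators.

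These top-level traces are the constant terms of the normalized trace functions. So the trace functions give a basis at $q=0$, and hence for small $q$. The connection carries this basis to all of $\HH$.

\subsection{Organization of the paper}

Section \ref{s:prelim} lists the facts that we quote. Section \ref{s:node} computes the blocks at the node. Sections \ref{s:elliptic} and \ref{s:traces} describe the blocks on elliptic curves and show that traces are among them. Section \ref{s:frame} proves part (a), and Section \ref{s:modular} proves parts (b) and (c).

\section{Preliminaries}\label{s:prelim}

This section fixes notation and records the one consequence of rationality that carries the proof.

\subsection{Vertex operator algebras and their modules}

For homogeneous $a\in V$ we write
\[
Y(a,x)=\sum_n a_{(n)}x^{-n-1}=\sum_n a_nx^{-n-\wt a}.
\]
Thus $a_n$ lowers degree by $n$, and $[a_m,b_n]$ is a finite sum of modes of index $m+n$. We call the $a_0$ \emph{zero modes}. Formulas involving $\wt a$ are extended linearly. Put $\cR=\C[x^{\pm1},(x-1)^{-1}]$. We use four standard facts.

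\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P:finite} Rationality means that admissible modules are completely reducible. It implies that the irreducible ones $M^k=\bigoplus_{n\ge0}M^k(n)$ are finite in number, that $\dim M^k(n)<\infty$, and that $L(0)=h_k+n$ on $M^k(n)$ \cite{DLM98}. So $W$ is a finite sum of irreducibles. As $V$ is $C_2$-cofinite, the span $C_2(W)$ of the vectors $a_{(-2)}u$ has finite codimension in $W$ \cite[Proposition 5.2]{ABD04}.

\item\label{P:jacobi} The Jacobi identity on a weak module $P$ says that, for $p\in P$ and $\lambda\in P^*$, the series
\[
\lambda(Y(a,x)Y(b,y)p),\qquad\lambda(Y(b,y)Y(a,x)p),\qquad\lambda(Y(Y(a,x-y)b,y)p)
\]
expand one element of $\C[[x,y]][x^{-1},y^{-1},(x-y)^{-1}]$, in the regions $|x|>|y|$, $|y|>|x|$ and $|y|>|x-y|$ respectively \cite[\S\S3.2, 5.1]{FBZ04}. If $a_{(j)}b=0$ for all $j\ge n\ge0$, then $(x-y)^n[Y(a,x),Y(b,y)]=0$.

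\item\label{P:right} A \emph{right weak module} has $Y(a,x)p\in P((x^{-1}))$ and satisfies the vacuum axiom and the \emph{opposite} Jacobi identity, in which the two factors of each product are interchanged. The graded dual $(M^k)'$ with the transposed operators is an example. Replacing $Y(a,x)$ by $Y(e^{xL(1)}(-x^{-2})^{L(0)}a,x^{-1})$ is an equivalence between right and left weak modules. It exchanges modes of indices $n$ and $-n$, and it turns the $(M^k)'$ into a complete list of irreducibles \cite[\S\S5.2--5.3]{FHL93}, \cite[\S2]{Li02}.

\item\label{P:int} Let $M=M^k$ and $\overline M=\prod_nM(n)$. Evaluation at $w=1$ identifies $\bI_k$ with the space of linear maps $u\mapsto I(u)\in\Hom(M,\overline M)$ such that, for all $a\in V$, $u\in W$, $v\in M$ and $v'\in M'$, the series
\[
\langle v',I(Y_W(a,x-1)u)v\rangle,\qquad\langle v',I(u)Y(a,x)v\rangle,\qquad\langle v',Y(a,x)I(u)v\rangle
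\]
are the expansions at $1$, $0$ and $\infty$ of one element of $\cR$ \cite[\S12]{HL95}, \cite[\S4]{Li02}. This condition is the Jacobi identity at $w=1$, restated by the residue theorem. One recovers $I(u,w)$ as $w^{L(0)}I(w^{-L(0)}u)w^{-L(0)}$, and $o_I(u)$ is the degree-preserving part of $I(u)$.
\end{enumerate}

\subsection{Top levels}

For a weak module $P$, let $\Omega(P)$ consist of the vectors killed by every $a_n$ with $n>0$. For a right weak module, use $n<0$. In both cases the zero modes preserve $\Omega(P)$.

\begin{lemma}\label{lem:top}
Let $P$ be a weak module.
\begin{enumerate}[\upshape(a)]
\item Evaluation $\bigoplus_k\Hom_V(M^k,P)\otimes M^k(0)\to\Omega(P)$ is bijective.
\item A linear map $M^k(0)\to\Omega(P)$ that commutes with the zero modes extends uniquely to a homomorphism $M^k\to P$.
\end{enumerate}
The same holds for right weak modules, with $(M^k)'$ in place of $M^k$.
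\end{lemma}

\begin{proof}
Let $E\subseteq\Omega(P)$ be a subspace stable under the zero modes. Let $E_d$ be the span of the vectors obtained from $E$ by products of modes whose indices add up to $-d$. Commuting modes of positive index to the right shows that $E_d=0$ for $d<0$ and that $E_0=E$. In particular $\Omega(M^k)=M^k(0)$, since its part of degree $d>0$ generates a submodule lying in degrees at least $d$.

Take $E=\Omega(P)$. The module axioms are homogeneous, so the external direct sum $\bigoplus_{d\ge0}E_d$ is an admissible module, and it maps to $P$. By rationality, $\Omega(P)$ lies in the sum of the submodules of $P$ isomorphic to some $M^k$. By Schur's lemma this sum is $\bigoplus_k\Hom_V(M^k,P)\otimes M^k$. This proves (a).

By (a), it suffices to prove (b) for $P=M^l$. The graph $E$ of the given map generates a graded submodule of $M^k\oplus M^l$ whose degree-zero part is $E$. Its intersection with $M^l$ is zero in degree zero, hence is zero. It projects onto $M^k$. So it is the graph of an extension, which is unique because $M^k(0)$ generates $M^k$. The statement for right modules follows from \ref{P:right}.
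\end{proof}

\section{Intertwining operators and the rank at the node}\label{s:node}

For $f\in\C((x-1))$ and $a\in V$, define an operator on $W$ by
\begin{equation}\label{eq:R}
\R_f(a)=\Res_{x=1}f(x)\,x^{\wt a}\,Y_W(a,x-1)\,\frac{dx}{x}.
\end{equation}
Let $\cA=\{f\in\C[(x-1)^{-1}]:f(0)=f(\infty)\}$. These are the functions on the nodal cubic $\mathbb P^1/(0\sim\infty)$ with no pole other than $x=1$. In this section we determine the space
\[
\CB(0)=\{\psi\in W^*:\psi(\R_f(a)u)=0\text{ for all }f\in\cA,\ a\in V,\ u\in W\}.
\]

\subsection{Two commuting actions}

Let $\cS$ consist of the $\lambda\in W^*$ with the following property. For each $a\in V$ there is an integer $\ell\ge0$ such that, for all $u\in W$, the series $\lambda(Y_W(a,x-1)u)$ expands an element of $\cR$ with poles of order at most $\ell$ at $0$ and at $\infty$. Equivalently, $x^\ell\lambda(Y_W(a,x-1)u)$ is a Laurent polynomial in $x-1$ of degree at most $2\ell$.

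For $\epsilon\in\{0,\infty\}$, let $(Y^\epsilon(a,x)\lambda)(u)$ be the expansion of this rational function at $x=\epsilon$. This defines
\[
Y^0(a,x)\lambda\in W^*((x)),\qquad Y^\infty(a,x)\lambda\in W^*((x^{-1})).
\]
We denote the corresponding modes by $a^0_n$ and $a^\infty_n$.

\begin{lemma}\label{lem:two}
The space $\cS$ is a weak module under $Y^0$ and a right weak module under $Y^\infty$. The two actions commute.
\end{lemma}

\begin{proof}
The vacuum acts as the identity. Fix $\lambda\in\cS$ and $a,b\in V$. Choose $\ell$ that serves for both $a$ and $b$, and choose $n$ as in \ref{P:jacobi}. For $u\in W$, put
\[
p_u=(x-y)^nx^\ell y^\ell\,\lambda\bigl(Y_W(a,x-1)Y_W(b,y-1)u\bigr).
\]
The exponents of $y-1$ in $p_u$ are bounded below, and those of $x-1$ are at most $2\ell+n$. The two vertex operators in $p_u$ may be interchanged, so the same is true with $x$ and $y$ interchanged. Hence $p_u$ is a Laurent polynomial in $x-1$ and $y-1$, of degree at most $2\ell+n$ in each. The two products and the iterate of \ref{P:jacobi} are therefore the expansions at $(1,1)$ of the rational function
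\[
G_u(x,y)=\frac{p_u}{(x-y)^nx^\ell y^\ell}.
\]

The diagonal does not pass through $(x,y)=(\epsilon,1)$, so we may expand $G_u$ at $x=\epsilon$ and at $y=1$ in either order. Starting with $y$ gives $(Y^\epsilon(a,x)\lambda)(Y_W(b,y-1)u)$. Starting with $x$, the coefficient of each power of $x$ is a function of $y$ belonging to $\cR$. Its pole orders at $0$ and $\infty$ are bounded in terms of $\ell$, $n$ and that power, independently of $u$. Since $b$ is arbitrary, the coefficients of $Y^\epsilon(a,x)\lambda$ lie in $\cS$. Moreover, for $\eta\in\{0,\infty\}$,
\[
\bigl(Y^\eta(b,y)Y^\epsilon(a,x)\lambda\bigr)(u)=G_u\text{ expanded first at $x=\epsilon$, then at $y=\eta$.}
\]
By symmetry, $(Y^\epsilon(a,x)Y^\eta(b,y)\lambda)(u)$ is the same function expanded in the other order. If $\epsilon\ne\eta$, the diagonal does not pass through $(\epsilon,\eta)$ and the order is immaterial. So the two actions commute.

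Now expand $G_u$ in powers of $x-y$. The coefficient of $(x-y)^{-j-1}$ is a function of $y$ in $\cR$, and by \ref{P:jacobi} its expansion at $y=1$ is $\lambda(Y_W(a_{(j)}b,y-1)u)$. Expanding these coefficients at $y=\epsilon$ instead gives $(Y^\epsilon(Y(a,x-y)b,y)\lambda)(u)$.

Thus the two products and the iterate for $Y^\epsilon$ are the three expansions of $G_u$ at $(\epsilon,\epsilon)$. The product $Y^\epsilon(a,x)Y^\epsilon(b,y)$ corresponds to $|x|>|y|$ when $\epsilon=0$, and to $|y|>|x|$ when $\epsilon=\infty$. The residue theorem, in a thin annulus containing $y$, gives the Jacobi identity in the first case and the opposite one in the second.
\end{proof}

\subsection{Conformal blocks at the node}

\begin{theorem}\label{thm:node}
Sending $I\in\bI_k$ to the functional $u\mapsto\tr_{M^k(0)}o_I(u)$ defines an isomorphism $\bigoplus_k\bI_k\to\CB(0)$.
\end{theorem}

\begin{proof}
We describe $\CB(0)$ inside $\cS$, and then decompose under each action in turn.

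\step{1}{Blocks as vectors of $\cS$.}
We claim that $\cA$ is its own orthogonal in $\C((x-1))$ under the pairing $(f,r)=\Res_{x=1}fr\,dx/x$. For $f\in\cA$ and $r\in\C[(x-1)^{-1}]$, the residue theorem gives
\[
(f,r)=f(0)\bigl(r(\infty)-r(0)\bigr).
\]
So $\cA$ is orthogonal to itself. Conversely, write an element orthogonal to $\cA$ as $r+r_+$, with $r\in\C[(x-1)^{-1}]$ and $r_+\in(x-1)\C[[x-1]]$. Taking $f=1$ shows that $r\in\cA$, so $r_+$ is orthogonal to $\cA$. If $r_+$ had finite order $m\ge1$, it would pair nontrivially with $x(x-1)^{-m-1}\in\cA$. Hence $r_+=0$.

Consequently $\psi\in\CB(0)$ if and only if $x^{\wt a}\psi(Y_W(a,x-1)u)\in\cA$ for all homogeneous $a$ and all $u$. In other words, $\psi\in\cS$ and, for all $a\in V$,
\begin{equation}\label{eq:three}
a^0_n\psi=0\quad(n>0),\qquad a^\infty_n\psi=0\quad(n<0),\qquad a^0_0\psi=a^\infty_0\psi.
\end{equation}

\step{2}{The action at $0$.}
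Let $H_k=\Hom_V(M^k,\cS)$, formed using $Y^0$. Composition with $Y^\infty$ makes $H_k$ a right weak module. Truncation holds because a homomorphism that kills one nonzero vector of $M^k$ is zero.

Let $(e_{k,i})_i$ be a basis of $M^k(0)$ and $(e_{k,i}^*)_i$ the dual basis. By Lemma \ref{lem:top}(a), the vectors satisfying the first condition in \eqref{eq:three} are exactly the sums
\begin{equation}\label{eq:psi}
\psi=\sum_{k,i}\sigma_k(e_{k,i}^*)(e_{k,i}),
\end{equation}
with uniquely determined linear maps $\sigma_k\colon M^k(0)^*\to H_k$. Applying $a_n^\infty$ to $\psi$ replaces $\sigma_k$ by $a_n^\infty\circ\sigma_k$. Applying $a_0^0$ replaces $\sigma_k$ by its composite with the transpose of $a_0$. So the other two conditions in \eqref{eq:three} say that each $\sigma_k$ takes values in $\Omega(H_k)$ and commutes with the zero modes.

\step{3}{The action at $\infty$.}
By Lemma \ref{lem:top}(b), such maps $\sigma_k$ correspond bijectively to homomorphisms of right modules $\sigma_k\colon(M^k)'\to H_k$. Put
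\[
\langle v',I(u)v\rangle=\sigma_k(v')(v)(u).
\]
The requirement that $\sigma_k(v')(v)$ lie in $\cS$ and be equivariant in $v$ and in $v'$ is exactly the condition in \ref{P:int}. (Under that condition the pole orders at $0$ and $\infty$ are bounded independently of $u$, by truncation on $v$ and $v'$.) So these homomorphisms are the elements $I\in\bI_k$. The $k$th part of \eqref{eq:psi}, evaluated on $u$, is $\sum_i\langle e_{k,i}^*,I(u)e_{k,i}\rangle=\tr_{M^k(0)}o_I(u)$.
\end{proof}

\section{One-point conformal blocks on elliptic curves}\label{s:elliptic}

We now place the nodal cubic in a family over the disc $\DD=\{|q|<1\}$. From here on
\[
x=e^t,\qquad q=e^s,\qquad s=2\pi i\tau,\qquad\Lambda_\tau=2\pi i(\Z+\Z\tau),
\]
so that $E_\tau\cong\C/\Lambda_\tau$. A prime on a function denotes $\partial_t=x\partial_x$.

\subsection{Elliptic functions}

We need only one special function:
\begin{equation}\label{eq:g}
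g=\frac{x+1}{2(x-1)}+\sum_{n\ge1}\frac{q^n}{1-q^n}\,(x^{-n}-x^n),\qquad|q|<|x|<|q|^{-1}.
\end{equation}
The sum converges locally uniformly, so the Laurent coefficients of $g$ at $x=1$ lie in $\OO(\DD)$. The function $g$ is odd in $t$, and $g=t^{-1}+O(t)$. Put
\[
\cE=\{1,g',g'',g''',\dots\}.
\]

Each $f\in\cE\cup\{g\}$ is a power series in $q$ with coefficients in $\cR$. Expanding these coefficients at $x=\epsilon$ gives a series $\sum_{n\in\Z}f_n^\epsilon x^n$ with $f^\epsilon_n\in\C[[q]]$. From \eqref{eq:g},
\[
g_0^\infty=\tfrac12,\qquad g_0^0=-\tfrac12,\qquad g_n^\infty=\frac{q^n}{q^n-1},\qquad g_n^0=\frac1{q^n-1}\qquad(n\ne0).
\]
Differentiation multiplies the $n$th coefficient by $n$. Therefore, for all $n\in\Z$,
\begin{equation}\label{eq:coeff}
g_n^\infty-q^ng_n^0=\delta_{n,0},\qquad f_n^\infty-q^nf_n^0=0\quad(f\in\cE).
\end{equation}

For $q\ne0$, the two expansions of $g$ converge on $1<|x|<|q|^{-1}$ and on $|q|<|x|<1$. So \eqref{eq:coeff} continues $g=g(t,\tau)$ to a meromorphic function with simple poles on $\Lambda_\tau$ and no others, satisfying
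\begin{equation}\label{eq:periods}
g(t+2\pi i,\tau)=g(t,\tau),\qquad g(t+s,\tau)=g(t,\tau)-1.
\end{equation}
The members of $\cE$ are thus elliptic, with poles of orders $0,2,3,\dots$ at the origin. Subtracting polar parts shows that they span the elliptic functions with no poles outside $\Lambda_\tau$. For a holomorphic family of such functions with bounded pole order, the coefficients are holomorphic in $\tau$. At $q=0$ the derivatives of $g$ vanish at $x=0$ and $x=\infty$, and the same subtraction shows that $\cE$ spans $\cA$.

\subsection{The square-bracket VOA and the sheaf of blocks}\label{ss:blocks}

Put
\[
Y[a,t]=Y(e^{tL(0)}a,e^t-1)=\sum_na[n]t^{-n-1},\qquad\tom=\omega-\tfrac{\cc}{24}\mathbf 1,\qquad L[n]=\tom[n+1].
\]
These define a VOA structure on $V$ with conformal vector $\tom$, and a module structure on $W$, isomorphic to the original ones \cite[\S4.2]{Zhu96}, \cite[\S7.4]{H97}. In particular $L[0]$ is diagonalizable on $W$, with eigenvalues in $h_W+\N$. Definition \eqref{eq:R} reads $\R_f(a)=\Res_tf\,Y_W[a,t]\,dt$. The commutator and derivative formulas become
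\begin{equation}\label{eq:comm}
[\R_h(b),\R_f(a)]=\sum_{j\ge0}\frac1{j!}\R_{fh^{(j)}}(b[j]a),\qquad\R_f(L[-1]a)=-\R_{f'}(a).
\end{equation}

Let $\cN\subseteq W\otimes\OO(\DD)$ be the $\OO(\DD)$-span of the vectors $\R_f(a)u$ with $f\in\cE$, $a\in V$ and $u\in W$. Put $Q=(W\otimes\OO(\DD))/\cN$. For $q_0\in\DD$, let $\CB(q_0)\subseteq W^*$ be the annihilator of the values of $\cN$ at $q_0$. It is the dual of $Q/(q-q_0)Q$, and for $q_0=0$ it is the space of Section \ref{s:node}. For an open set $B\subseteq\HH$, let $\cN_B\subseteq W\otimes\OO(B)$ be the $\OO(B)$-span of the same vectors, with $q=e^s$.

\begin{lemma}\label{lem:finite}
There are $u_1,\dots,u_m\in W$ whose classes generate $Q$ over $\OO(\DD)$.
\end{lemma}

\begin{proof}
Take a basis of a graded complement of $C_2(W)$, which is finite by \ref{P:finite}. The leading term of $-g'$ at $x=1$ is $(x-1)^{-2}$. So for homogeneous $a$ and $u$, the element $\R_{-g'}(a)u\in\cN$ equals $a_{(-2)}u$ plus an $\OO(\DD)$-combination of vectors of lower weight. Induction on the weight finishes the proof.
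\end{proof}

We now unwind the definition of $\CB_\HH(W)$ \cite{FBZ04,DGT21}, using the square-bracket structure as \cite{GL25} does. Coinvariants are the quotient of $W\otimes\OO$ by the residues of vertex-algebra-valued $1$-forms that are regular away from the marked point. The form $dt$ gives a formal coordinate at every point of $E_\tau$, and these coordinates differ by translations. They trivialize the vertex algebra bundle, so the $1$-forms in question are sums of terms $a\otimes f\,dt$ with $f$ elliptic. Such a term acts by $\R_f(a)$.

The coinvariants are coherent, by the argument of Lemma \ref{lem:finite} applied to the Weierstrass family. So dualizing them commutes with analytification and with pullback to $\HH$. Therefore \emph{a section of $\CB_\HH(W)$ over $B$ is an $\OO(B)$-linear map $W\otimes\OO(B)\to\OO(B)$ that kills $\cN_B$}, and the space of conformal blocks on $E_\tau$ is $\CB(e^{2\pi i\tau})$. The coordinate in \cite{GL25} is $t/2\pi i$. This rescaling changes neither $L[0]$ nor $\cN$.

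\section{Trace functions associated to intertwining operators}\label{s:traces}

Fix $I\in\bI_k$, and write $M=M^k$ and $r_k=h_k-\cc/24$. For a linear map $X\colon M\to\overline M$, let $\langle X\rangle\in\C[[q]]$ be the series whose $n$th coefficient is the trace of the block $M(n)\to M(n)$ of $X$. Put $F_I(u)=\langle I(u)\rangle$. Then, formally,
\[
Z_I(u,\tau)=q^{r_k}F_I(u),\qquad F_I(u)|_{q=0}=\tr_{M(0)}o_I(u).
\]
Extend $F_I$ linearly over $\OO(\DD)\subset\C[[q]]$, and define $T=\R_g(\tom)$.

\subsection{The trace identity}

\begin{proposition}\label{prop:trace}
The map $F_I$ kills $\cN$, and $F_I(Tu)=(q\partial_q+r_k)F_I(u)$ for $u\in W$.
\end{proposition}

\begin{proof}
For $f\in\cR$ with expansions $\sum_nf_n^\epsilon x^n$, \ref{P:int} and the residue theorem give
\[
I(\R_f(a)u)=\sum_{n\in\Z}\bigl(f_n^\infty\,a_nI(u)-f_n^0\,I(u)a_n\bigr).
\]
Apply this to each $q$-coefficient of $f\in\cE\cup\{g\}$ and take traces. The terms with index $n$ are $O(q^{|n|})$, so the sums may be rearranged. Since $a_n$ lowers degree by $n$, cyclicity of the trace gives $\langle I(u)a_n\rangle=q^n\langle a_nI(u)\rangle$. Hence
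\[
F_I(\R_f(a)u)=\sum_{n\in\Z}(f_n^\infty-q^nf_n^0)\,\langle a_nI(u)\rangle.
\]
By \eqref{eq:coeff}, this is $0$ for $f\in\cE$ and $\langle a_0I(u)\rangle$ for $f=g$. Finally, $\tom_0=L(0)-\cc/24$ acts on $M(n)$ as $n+r_k$.
\end{proof}

\subsection{Convergence}

By Lemma \ref{lem:finite}, there is a matrix $A=(A_{ij})$ over $\OO(\DD)$ with
\begin{equation}\label{eq:A}
Tu_i\equiv\sum_jA_{ij}u_j\pmod{\cN}.
\end{equation}

\begin{proposition}\label{prop:conv}
For every $u\in W$, the power series $F_I(u)$ converges on $\DD$.
\end{proposition}

\begin{proof}
As $F_I$ factors through $Q$, it suffices to treat the column vector $(F_I(u_i))_i=\sum_ny_nq^n$. By Proposition \ref{prop:trace} it solves $q\partial_qy=(A-r_k)y$. Write $A-r_k=\sum_jB_jq^j$. Fix $0<\rho<1$ and put $C=\sum_j\|B_j\|\rho^j<\infty$. Comparing coefficients gives
\[
n\,\|y_n\|\rho^n\le C\max_{j\le n}\|y_j\|\rho^j.
\]
The maximum on the right therefore stops growing once $n>C$. So $\|y_n\|\rho^n$ is bounded for every $\rho<1$.
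\end{proof}

It follows that $\varphi_I=e^{sr_k}F_I$ is a global section of $\CB_\HH(W)$, and that
\begin{equation}\label{eq:horizontal}
\partial_s\bigl(\varphi_I(u)\bigr)=\varphi_I(Tu)\qquad(u\in W).
\end{equation}

\section{The trace-frame theorem}\label{s:frame}

We turn \eqref{eq:horizontal} into a connection and use it to spread Theorem \ref{thm:node} over $\HH$.

\subsection{The connection}\label{ss:connection}

For open $B\subseteq\HH$, let $D=\partial_s+T$ act on $W\otimes\OO(B)$.

\begin{lemma}\label{lem:stable}
The operator $D$ preserves $\cN_B$.
\end{lemma}

\begin{proof}
For $f\in\cE$, \eqref{eq:comm} gives
\[
[D,\R_f(a)]=\R_{\partial_sf-gf'}(a)-\R_{fg'}(a)+\sum_{j\ge1}\frac1{j!}\R_{fg^{(j)}}(L[j-1]a).
\]
The functions $fg^{(j)}$ with $j\ge1$ are elliptic. Differentiating the periodicity of $f$ in $s$ shows that $\partial_sf$ changes by $-f'$ under $t\mapsto t+s$. By \eqref{eq:periods}, so does $gf'$. Both have period $2\pi i$, so $\partial_sf-gf'$ is elliptic too. None of these functions has a pole outside $\Lambda_\tau$. Hence the commutator maps $W\otimes\OO(B)$ into $\cN_B$, and the lemma follows.
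\end{proof}

For a section $\varphi$, define
\begin{equation}\label{eq:nabla}
\nabla_{\partial_s}\varphi=\partial_s\circ\varphi-\varphi\circ D.
\end{equation}
This map is $\OO(B)$-linear, and it kills $\cN_B$ by the lemma. So \eqref{eq:nabla} is a connection on $\CB_\HH(W)$, the same as in \cite{GL25} after rescaling the coordinate. It is flat because $\dim\HH=1$. By \eqref{eq:horizontal}, each $\varphi_I$ is horizontal.

\begin{proposition}\label{prop:eval}
For every $\tau_0\in\HH$, evaluation at $\tau_0$ is a bijection from the global horizontal sections onto $\CB(e^{2\pi i\tau_0})$.
\end{proposition}

\begin{proof}
Let $L$ be the kernel of the surjection $\OO(\HH)^m\to(W\otimes\OO(\HH))/\cN_\HH$ that sends the standard basis vector $e_i$ to $u_i$. Define
\[
\widetilde D\Bigl(\sum_if_ie_i\Bigr)=\sum_i(\partial_sf_i)e_i+\sum_{i,j}f_iA_{ij}e_j.
\]
By \eqref{eq:A} and Lemma \ref{lem:stable}, $\widetilde D$ lifts the operator induced by $D$ on the quotient, and so preserves $L$. A horizontal section is the same as an $\OO(\HH)$-linear map $y\colon\OO(\HH)^m\to\OO(\HH)$ that kills $L$ and satisfies $\partial_s\circ y=y\circ\widetilde D$. This equation is the linear system $\partial_sy(e_i)=\sum_jA_{ij}y(e_j)$. It has exactly one solution on $\HH$ with prescribed values at $\tau_0$, so evaluation is injective.

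Given a block $\psi$ at $\tau_0$, take the solution with $y(e_i)(\tau_0)=\psi(u_i)$. For every $l\in L$ we have $y(l)(\tau_0)=0$, because $\psi$ kills the relations at $\tau_0$. The same applies to $\widetilde D^nl\in L$, so all the derivatives $\partial_s^ny(l)=y(\widetilde D^nl)$ vanish at $\tau_0$. Hence $y(l)=0$, and $y$ is a horizontal section with value $\psi$.
\end{proof}

\subsection{The frame}

\begin{theorem}\label{thm:frame}
Part \textup{(a)} of Theorem \ref{main} holds, and $\varphi_{I_1},\dots,\varphi_{I_K}$ are a basis of the global horizontal sections.
\end{theorem}

\begin{proof}
We pass from the node to its neighbourhood, and from there to $\HH$.

\step{1}{A basis near the cusp.}
By Theorem \ref{thm:node}, the values of $F_{I_1},\dots,F_{I_K}$ at $q=0$ are a basis of $\CB(0)=(Q/qQ)^*$. Choose $w_1,\dots,w_K\in W$ representing the dual basis of $Q/qQ$. The finitely generated module $Q'=Q/\sum_j\OO(\DD)w_j$ satisfies $Q'=qQ'$. By Nakayama's lemma it is killed by $1+qf$ for some $f\in\OO(\DD)$. Hence, for small $q_0$, the $w_j$ span $Q/(q-q_0)Q$, and $\dim\CB(q_0)\le K$.

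The holomorphic function $\det(F_{I_i}(w_j))$ equals $1$ at $q=0$. So for small $q_0$ the values of the $F_{I_i}$ are independent, and they form a basis of $\CB(q_0)$. Each $\varphi_{I_i}$ is $F_{I_i}$ times a nowhere vanishing function. Thus the $\varphi_{I_i}(\tau)$ are a basis when $\operatorname{Im}\tau$ is large.

\step{2}{A basis everywhere.}
Proposition \ref{prop:eval}, applied at one such point, shows that the $\varphi_{I_i}$ are a basis of the horizontal sections. Applied at an arbitrary $\tau$, it then shows that the $\varphi_{I_i}(\tau)$ are a basis of the blocks on $E_\tau$.

Any local section of $\CB_\HH(W)$ is therefore $\sum_if_i\varphi_{I_i}$ for unique functions $f_i$. These are holomorphic, by Cramer's rule applied near each point to $K$ vectors of $W$ on which the $\varphi_{I_i}$ are independent. So $\CB_\HH(W)$ is free on the $\varphi_{I_i}$, with the stated fibers. Finally, $\nabla(f\varphi_I)=df\otimes\varphi_I$ because $\varphi_I$ is horizontal.
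\end{proof}

\section{Modular invariance and monodromy}\label{s:modular}

It remains to follow $\nabla$ under a change of lattice basis and to recognize it geometrically.

\subsection{The modular action}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Z)$, put $J=J(\gamma,\tau)=c\tau+d$, and define its powers by the principal logarithm. For a section $\varphi$, set
\begin{equation}\label{eq:action}
(\varphi\cdot\gamma)(\tau)=\varphi(\gamma\tau)\circ J^{-L[0]}.
\end{equation}

\begin{proposition}\label{prop:cov}
The family $\varphi\cdot\gamma$ is a section of $\CB_\HH(W)$, and
$\nabla_{\partial_s}(\varphi\cdot\gamma)=J^{-2}(\nabla_{\partial_s}\varphi)\cdot\gamma$.
\end{proposition}

\begin{proof}
For $v\in V$, conjugating $Y_W[v,t]$ by $J^{-L[0]}$ and rescaling $t$ gives
\begin{equation}\label{eq:scale}
J^{-L[0]}\,\R_{f(t)}(v)=\R_{f(Jt)}\bigl(J^{1-L[0]}v\bigr)\,J^{-L[0]}.
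\end{equation}
Since $\Lambda_\tau=J\Lambda_{\gamma\tau}$, the operator $J^{-L[0]}$ takes the relations at $\tau$ to relations at $\gamma\tau$. So $\varphi\cdot\gamma$ is a section.

The function $Jg(Jt,\tau)+cJt/2\pi i$ is odd, and its poles are simple poles of residue $1$ on $\Lambda_{\gamma\tau}$. By \eqref{eq:periods}, it changes by $-cJ+cJ=0$ under $t\mapsto t+2\pi i$, and by $-aJ+c(a\tau+b)=-1$ under $t\mapsto t+2\pi i\gamma\tau$. Its difference from $g(t,\gamma\tau)$ is thus odd, entire and elliptic, hence zero. Substituting this in \eqref{eq:scale} with $v=\tom$ gives
\[
J^{-L[0]}T(\tau)=\Bigl(J^{-2}T(\gamma\tau)-\frac{c}{2\pi iJ}L[0]\Bigr)J^{-L[0]}.
\]
On the other hand,
\[
\partial_sJ^{-L[0]}=-\frac{c}{2\pi iJ}L[0]\,J^{-L[0]},\qquad\frac{d(\gamma\tau)}{d\tau}=J^{-2}.
\]
When \eqref{eq:action} is inserted in \eqref{eq:nabla}, the two terms containing $L[0]J^{-L[0]}$ cancel, and the stated formula remains.
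\end{proof}

\begin{theorem}\label{thm:modular}
Part \textup{(b)} of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cov}, $\varphi_{I_i}\cdot\gamma$ is horizontal. By Theorem \ref{thm:frame}, it equals $\sum_j\gamma_{ij}\varphi_{I_j}$ for unique constants $\gamma_{ij}$. Evaluating on $u$ gives the transformation law.

We have $J(\theta\gamma,\tau)=J(\theta,\gamma\tau)J(\gamma,\tau)$. The corresponding logarithms differ by an element of $2\pi i\Z$, which is independent of $\tau$ by continuity. The eigenvalues of $L[0]$ lie in $h_W+\Z$. So $(\varphi\cdot\theta)\cdot\gamma$ is $\varphi\cdot(\theta\gamma)$ times a nonzero constant independent of $\varphi$. As the identity matrix acts trivially, this is a projective right action.
\end{proof}

\subsection{The Damiolini--Gibney--Tarasca connection}

We recall its definition by Virasoro uniformization \cite[Theorem 3.1 and \S7]{DGT21}. Consider a family of smooth pointed curves with a coordinate $t$ at the marked section, and a vector field $\xi$ on the base. Lift $\xi$ to the complement of the section, with a pole of finite order along it, and write the lift near the section as $\xi-\beta\,\partial_t$ with $\beta\in\OO((t))$. The field $-t^{n+1}\partial_t$ acts on $W$ as $L[n]$. Up to adding a scalar function, the covariant derivative along $\xi$ on coinvariants is induced by $\xi+\R_\beta(\tom)$. Conformal blocks carry the dual connection. In the descent to $\mathcal M_{1,1}$, a rescaling of $t$ acts through the degree operator $L[0]-h_W$ \cite[\S6.3.2]{DGT21}.

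\begin{theorem}\label{thm:monodromy}
Part \textup{(c)} of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
The isomorphism $E_\tau\to E_{\gamma\tau}$ is $t\mapsto t/J$. So the equivariant structure that $\CB_\HH(W)$ has as a pullback sends a block $\psi$ at $\gamma\tau$ to the block
\begin{equation}\label{eq:descent}
\psi\circ J^{-(L[0]-h_W)}=J^{h_W}\,\psi\circ J^{-L[0]}
\end{equation}
at $\tau$. This is a scalar multiple of the map in \eqref{eq:action}. By Proposition \ref{prop:cov}, the projectivization of $\nabla$ is invariant, and so it descends.

By \eqref{eq:periods}, the vector field $\partial_s-g\,\partial_t$ is invariant under $(t,s)\mapsto(t+2\pi i,s)$ and $(t,s)\mapsto(t+s,s)$. It is therefore a lift of $\partial_s$ to the punctured family of elliptic curves. For this lift $\beta=g$, and the definition above gives $\partial_s+\R_g(\tom)=D$. The dual of $D$ is \eqref{eq:nabla}. The two projective connections thus agree on $\HH$, and hence on $\mathcal M_{1,1}^{\mathrm{an}}$.

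A loop in $\mathcal M_{1,1}^{\mathrm{an}}$ lifts to a path from $\tau$ to some $\gamma\tau$. For horizontal $\varphi$, parallel transport takes $\varphi(\tau)$ to $\varphi(\gamma\tau)$, and \eqref{eq:descent} then gives $J^{h_W}(\varphi\cdot\gamma)(\tau)$. Hence the projective monodromy is the action in (b).
\end{proof}

\begin{remark}\label{rmk:weak}
Simplicity of $V$ was never used, and $C_2$-cofiniteness entered only through Lemma \ref{lem:finite}. That lemma also holds whenever the vectors $a[0]u$ and $a[-2]u$ span a subspace of finite codimension in $W$. Indeed, $\R_1(a)u=a[0]u$, and $\R_{-g'}(a)u$ is $a[-2]u$ plus terms of lower $L[0]$-weight, so one can induct on that weight. Theorem \ref{main} therefore holds under this hypothesis of Miyamoto \cite{Mi00}, with no cofiniteness assumption on $V$.
\end{remark}

\end{document}
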